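\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\CC}{\widehat{\mathbb{C}}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\modulus}{mod}

\title{The least degree of a rational map\\ whose Julia components follow a given tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Godillon arranged the Julia components of a cubic rational map along the Hubbard tree of one quadratic polynomial, and left open the case of an arbitrary tree. We show that the tree of any hyperbolic postcritically finite polynomial of degree $m$, with $p$ postcritical points, is realized by a hyperbolic rational map of degree at most $(m-1)\log_2p+12m^2$.

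For almost all quadratic trees of period $p$, the least possible degree is $\frac12\log_2p+O((\log\log p)^2)$. The lower bound makes no assumption on the rational map. It also shows that the Hubbard tree of a typical quadratic dendrite is not realized in any degree.
\end{abstract}

\tableofcontents

\section{Introduction}

When the Julia set $J(f)$ of a rational map $f$ is disconnected, it has uncountably many connected components, the Julia components, and $f$ maps each of them onto another. A Julia component is \textbf{buried} if it misses the boundary of every Fatou domain. Julia components may separate one another on the sphere $\CC$, in a tree-like pattern.

McMullen \cite{McM} found the first buried components, for the maps $z^a+\lambda z^{-b}$ with $1/a+1/b<1$ and $\lambda\neq0$ small. Their Julia components are Jordan curves, ordered like a Cantor subset of an interval. These maps have degree at least $5$, and he asked about smaller degrees. Godillon \cite{God} answered with a cubic map whose components follow the Hubbard tree of a quadratic polynomial of period $4$. The branch point of the tree gives a buried component which is neither a point nor a Jordan curve. He left open the existence of such a map for an arbitrary tree.

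Trees of this kind go back to Shishikura \cite{Shi}. Cui and Peng \cite{CP} used them to construct maps of fixed degree with arbitrarily many cycles of such components. Luo \cite{Luo} studied hyperbolic maps with finitely connected Fatou domains through trees with rational maps attached to their vertices. Here we start from a bare Hubbard tree and put the two questions together: is there a rational map, and how small can its degree be?

Let $P$ be a polynomial whose filled Julia set $\KK(P)$ is connected and locally connected. Its Hubbard tree $\HH_P$ is the union of the regulated arcs joining the points of the critical orbits.

\begin{defn}
A rational map $f$ \textbf{realizes} $\HH_P$ if there is an injective map $x\mapsto J_x$ from $\HH_P\cap J(P)$ to the Julia components of $f$ such that $f(J_x)=J_{P(x)}$, and $J_y$ separates $J_x$ from $J_z$ whenever $y$ separates $x$ from $z$ in $\HH_P$. We write $\delta(P)$ for the least degree of such a map, and $\delta(P)=\infty$ if there is none.
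\end{defn}

\begin{thm}\label{T1}
Let $P$ be a hyperbolic postcritically finite polynomial of degree $m\geqslant2$ with $p$ postcritical points in $\mathbb C$. Then
$$\delta(P)\leqslant(m-1)\log_2p+12m^2.$$
\end{thm}

The known examples might suggest that one fixed degree serves for all quadratic trees. Our main result shows that this is false, and gives the exact rate of growth. Let $\mathcal P_p$ be the set of polynomials $z^2+c$ for which $0$ has exact period $p$.

\begin{thm}\label{T2}
There is a constant $C$ such that the proportion of $P\in\mathcal P_p$ with
$$\tfrac12\log_2p-C(\log\log p)^2\leqslant\delta(P)\leqslant\tfrac12\log_2p+C\log\log p$$
tends to $1$ as $p\to\infty$.
\end{thm}

\begin{thm}\label{T3}
The following holds for Lebesgue almost every angle $\theta$. If the Julia set of a quadratic polynomial $P$ is a dendrite, and the external ray of angle $\theta$ lands at the critical value, then no rational map realizes $\HH_P$.
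\end{thm}

Such dendrites are the typical case for the harmonic measure of the Mandelbrot set \cite{GS,Smi}. Theorem \ref{T3} does not cover every infinite tree. In particular, we do not decide whether a rational map can have infinitely many periodic Julia components with three or more complementary components \cite[Problem 1]{GXY}.

The constant $\frac12$ has a simple origin. In a typical tree, the image of the central arc contains roughly $p$ disjoint preimages of that arc. By Gr\"otzsch's inequality, most of the corresponding annuli must be thinner than the central one by a factor of roughly $p$. Each of the $2d-2$ critical points of a map of degree $d$ contributes a factor of at most $2$, so $4^d$ must reach about $p$.

For the construction, we glue a polynomial to its mirror image (compare the folding of polynomials in \cite{CPT}), blow up arcs as Pilgrim and Tan do in \cite{PT}, and apply the theorem of Cui and Tan \cite{CT}. Obstructions are excluded by an estimate which, like the Berstein--Levy argument \cite{Lev}, uses the fact that polynomials pull disks back to disks.

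\textit{Organization of the paper.} Section \ref{S2} recalls the coding of $J(P)$ by angles and gives more precise statements. Section \ref{S3} constructs the rational maps. Section \ref{S4} describes their Julia components, which proves Theorem \ref{T1}. Section \ref{S5} proves the two bounds for quadratic trees. A modulus inequality and the probability estimates are collected in Section \ref{S6}.

\section{Encoding by Hubbard trees}\label{S2}

\subsection{Angles and itineraries}

Let $P$ be monic and as in Theorem \ref{T1}, and put $\sigma(t)=mt$ on $\mathbb R/\mathbb Z$. We recall the critical portrait of $P$ from \cite{Poi}.

In each of the $p$ bounded Fatou domains $U$ containing a postcritical point, take an internal ray from the center to the boundary. Continue it by the external ray which lands at the same point and comes just before $U$ in counterclockwise order. Call its angle $t_U$. These extended rays can be chosen so that $P$ maps the one for $U$ onto the one for $P(U)$.

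At a critical point of local degree $k$, the extended ray of the critical value has $k$ lifts. Let $\Theta$ be the set of their angles, so that $\sigma(\Theta)$ is a single angle $t_U$. The sets $\Theta$ are disjoint and unlinked, and $\sum(\#\Theta-1)=m-1$.

These sets cut the circle into arcs $(t,t']$. Grouping the arcs which no $\Theta$ separates, we get $m$ classes $I_1,\dots,I_m$, each mapped bijectively onto the circle by $\sigma$. The \textbf{left itinerary} of an angle is the sequence of classes visited by its orbit. The \textbf{right itinerary} is defined in the same way with the arcs $[t,t')$.

\begin{lem}[see \cite{Poi}]\label{LemCode}
Rays landing at the same point have the same left itinerary. Conversely, if one of the two itineraries of $t$ equals one of the two itineraries of $t'$, then the rays of angles $t$ and $t'$ land at the same point.
\end{lem}

Recall also that a point $y\in J(P)$ separates two other points $x,z\in J(P)$ in $\KK(P)$ if and only if two angles of $y$ separate those of $x$ from those of $z$. For points of $\HH_P$, this is the same as separation in $\HH_P$.

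\subsection{Precise statements}

We realize the whole Julia set of $P$, and not only its part in the tree.

\begin{thm}\label{T4}
Let $P$ be as in Theorem \ref{T1}. There are a hyperbolic rational map $f$ of degree at most $(m-1)\log_2p+12m^2$ and an injective map $x\mapsto J_x$ from $J(P)$ to the Julia components of $f$ such that:
\begin{description}
\item[(i)] $f(J_x)=J_{P(x)}$;
\item[(ii)] for distinct $x,y,z$, the component $J_y$ separates $J_x$ from $J_z$ if and only if $y$ separates $x$ from $z$ in $\KK(P)$;
\item[(iii)] $J_x$ is buried, unless $x$ lies on the boundary of a bounded Fatou domain or is eventually mapped to the landing point of the ray of angle $0$.
\end{description}
\end{thm}

Now let $P(z)=z^2+c$. We call $\theta$ \textbf{the angle of $P$} in two cases:
\begin{itemize}
\item $P\in\mathcal P_p$, and $\theta=t_U$ for the domain $U$ containing $c$;
\item $J(P)$ is a dendrite, $\theta$ is irrational, and its ray lands at $c$.
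\end{itemize}
Write $\theta_n=2^{n-1}\theta$, and let $\|\cdot\|$ be the distance to $0$ on the circle. Given a large integer $p$, put
$$r=\lceil\log_2\log_2p\rceil,\qquad N_0=\lceil\log_2p\rceil^4.$$

\begin{defn}
An angle $\theta$ is \textbf{$p$-typical} if:
\begin{description}
\item[(T1)] for $N\in\{N_0,p\}$ and every arc $A$, the number of $n\leqslant N$ with $\theta_n\in A$ differs from $N|A|$ by at most $N^{2/3}$;
\item[(T2)] $\|\theta_i-\theta_j\|\geqslant p^{-4}$ for $1\leqslant i<j\leqslant p$;
\item[(T3)] $\|\theta_i\|\geqslant2^{1-r}$ for $1\leqslant i\leqslant6$.
\end{description}
\end{defn}

Let $Z(P)$ be the set of periodic angles whose rays land at points with at least four rays.

\begin{thm}\label{T5}
Let $p$ be large enough, and let the angle of $P$ be $p$-typical.
\begin{description}
\item[(i)] $\delta(P)\geqslant\frac12\log_2p-r^2-5r-2$.
\item[(ii)] If $P\in\mathcal P_p$ and $\#Z(P)\leqslant2\sqrt{\log_2p}$, then $\delta(P)\leqslant\frac12\log_2p+5r+13$.
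\end{description}
\end{thm}

By Lemma \ref{LemTyp} below, these hypotheses hold for a proportion of $\mathcal P_p$ tending to $1$, and almost every angle is $p$-typical for infinitely many $p$. So Theorem \ref{T5} implies Theorems \ref{T2} and \ref{T3}.

\section{Construction}\label{S3}

\subsection{Doubling the polynomial}

Identify the unit circle $E\subset\CC$ with $\mathbb R/\mathbb Z$, and let $H^+$ and $H^-$ be the two closed hemispheres. Let $T$ consist of $0$ and the angles $t_U$, so that $\sigma(T)\subset T$. Around the points $t\in T$, take small disjoint closed round disks $D_t$, orthogonal to $E$, with $D_t\cap\sigma^{-1}(T)=\{t\}$. Let $D$ be their union and put $\Omega=\CC-\operatorname{int}D$.

In $H^+$, draw disjoint stars, one with ends $\Theta$ for each $\Theta$. They cut $H^+$ into $m$ regions, the $i$-th of which borders $E$ along $I_i$. At each angle $\sigma(\Theta)$, make a short slit in $H^+\cap\operatorname{int}D$. Extend $\sigma$ to $H^+$ by mapping every arm of a star onto its slit, and every region homeomorphically onto $H^+$ minus the slits of the adjacent stars. Then extend to $H^-$ by reflection.

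This gives a branched covering $G$ of degree $m$ with critical values in $\operatorname{int}D$. The set $G^{-1}(\Omega)$ consists of $m$ symmetric \textbf{sheets}, one for each class, and each sheet is mapped homeomorphically onto $\Omega$.

\subsection{Blowing up chords}

A \textbf{chord} $[t,t']$ is the hyperbolic geodesic of $H^-$ joining two points of $T$. It meets no disk other than $D_t$ and $D_{t'}$. We choose the slits so that chords avoid the critical values. A chord is \textbf{rooted} if it ends at $0$, and \textbf{free} otherwise.

Choose finite families of chords $\A_1,\dots,\A_m$, with repetitions allowed, such that no two chords of the same family cross. We always put in $\A_i$ the following \textbf{basic chords}: $6m-7$ copies of $[0,\sigma(\Theta)]$ for each star $\Theta$ adjacent to the $i$-th region with $\sigma(\Theta)\neq0$. There are $\sum\#\Theta\leqslant2(m-1)$ adjacencies between stars and regions.

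Lift each chord of $\A_i$ through the $i$-th sheet and blow it up. That is, open the lifted arc into a disk inside $H^-$, and map this disk homeomorphically onto the complement of the chord. A repeated chord receives several disks side by side. We obtain a branched covering $G'$ which equals $G$ on $H^+$, with
$$\deg G'=m+\textstyle\sum_i\#\A_i.$$
Its new critical values are the ends of the chords.

It remains to make $D$ attracting. Let $D'_t\subset\operatorname{int}D_t$ be the component containing $t$ of the preimage under $G'$ of a very small disk around $\sigma(t)$. Take a homeomorphism $\psi$, supported near $D$, which maps $D_t$ onto $D'_t$ and preserves the two hemispheres outside $D$. Put $F=G'\circ\psi$. We choose $\psi$ inside $D$ so that $F$ is holomorphic on smaller disks which contain $F(D)$ in their interior, and so that no critical orbit is finite.

Each cycle of disks now contains an attracting cycle, on which the postcritical set accumulates. The iterates of $F$ converge to these cycles uniformly on $D$. All critical values lie in $\operatorname{int}D$, and every $D_t$ contains a postcritical point. Moreover:
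\begin{itemize}
\item $F^{-1}(\Omega)\subset\Omega$ has $m$ components $\Sigma_1,\dots,\Sigma_m$, still called sheets, and $F$ maps $\Sigma_i\cap H^+$ homeomorphically onto $\Omega\cap H^+$;
\item $\Sigma_i\cap E\subset I_i$;
\item on $E\cap\Omega$, the map $F$ agrees with a covering $g:E\to E$ which is isotopic to $\sigma$ relative to $\sigma^{-1}(T)$ and maps $D_t\cap E$ into $D_{\sigma(t)}$.
\end{itemize}

\subsection{Pieces along the equator}

A \textbf{piece} of depth $n$ is a component of $F^{-n}(\Omega)$. Put $E_n=E\cap F^{-n}(\Omega)$ and $E_\infty=\bigcap E_n$. The itinerary of a point under $F$ is the sequence of sheets it visits. For a sequence $\omega$, let $E(\omega)$ be the set of points of $E_\infty$ with itinerary $\omega$.

\begin{lem}\label{LemCurve}
Two distinct points of $E_n$ with the same first $n$ symbols lie on a Jordan curve in $F^{-n}(\Omega)$ which crosses $E$ at these points and meets it nowhere else.
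\end{lem}

\begin{proof}
This is clear for $n=0$. For $n\geqslant1$, the points lie in one sheet $\Sigma_i$ and have distinct images. By induction, the images lie on such a curve $\gamma$. The arc $\gamma\cap H^+$ lifts to an arc in $\Sigma_i\cap H^+$ joining the two points. The component of $F^{-1}(\gamma)$ containing this arc is a Jordan curve in $\Sigma_i$. It has no other point in $H^+$, since $F$ is injective on $\Sigma_i\cap H^+$.
\end{proof}

Hence the points of $E_n$ whose first $n$ symbols are those of $\omega$ lie in a single piece $X_n(\omega)$. Different words of length $n$ give different pieces, and $X_n(\omega)\cap E$ decreases to $E(\omega)$.

\begin{lem}\label{LemPi}
There is a continuous monotone map $\pi:E\to E$ which fixes $\sigma^{-1}(T)$ and satisfies $\pi\circ g=\sigma\circ\pi$. The left endpoint $e(t)$ of the fiber $\pi^{-1}(t)$ lies in $E_\infty$ and has the left itinerary of $t$. Every point of $E_\infty\cap\pi^{-1}(t)$ has the left or the right itinerary of $t$. For $t\in T$, this is decided by the side of $t$ on which the point lies.
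\end{lem}

\begin{proof}
Lift $g$ to a map $\tilde g$ of $\mathbb R$ fixing $0$, and let $\pi$ be induced by $\lim m^{-n}\tilde g^n$. This is a monotone semiconjugacy which fixes $\sigma^{-1}(T)$ and collapses each interval $D_t\cap E$. The map $g$ sends fibers homeomorphically onto fibers and preserves orientation. So $e(t)\in\Omega$ and $F(e(t))=e(\sigma(t))$. By monotonicity, $e(t)$ and $t$ lie in the same class.

If the orbit of $t$ avoids $T$, all points of its fiber have the same itinerary. Otherwise the fiber contains exactly one point which $g$ eventually maps to $T$. This point is not in $E_\infty$, and the points on its two sides have the two itineraries of $t$.
\end{proof}

By Lemma \ref{LemCode}, the rays with angles in $\pi(E(\omega))$ all land at one point.

\subsection{Lengths of multicurves}

Let $P_F$ be the closure of the postcritical set of $F$. If $F$ has a Thurston obstruction in $\CC-P_F$, then it has an irreducible one, $\Gamma$. By the Perron--Frobenius theorem, there are weights $\ell>0$ with
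\begin{equation}\label{EqObs}
\ell(\gamma')\leqslant\sum_{\gamma\in\Gamma}\sum_\eta\frac{\ell(\gamma)}{\deg(F|\eta)}\qquad(\gamma'\in\Gamma),
\end{equation}
where $\eta$ runs over the components of $F^{-1}(\gamma)$ homotopic to $\gamma'$.

Every curve of $\Gamma$ is homotopic to arbitrarily deep preimages of curves of $\Gamma$, and deep preimages avoid $D$. So we may take each curve in $\Omega$. Since $\Omega$ is a deformation retract of the sphere minus one postcritical point per disk, curves of $\Omega$ which are homotopic in $\CC-P_F$ are homotopic in $\Omega$.

For $a,b\in T$, let $L(a)$ be the total weight of the curves which separate $D_a$ from $D_0$. Let $L(a,b)$ be the total weight of those which separate both $D_a$ and $D_b$ from $D_0$. Put $M=\max_\Theta L(\sigma(\Theta))$.

\begin{lem}\label{LemLength}
Assume that every curve of $\Gamma$ has a representative in $\Omega$ which meets each free chord at most once, transversally. Let $a\in T\cap I_i$ and $b\in T$.
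\begin{description}
\item[(i)] $L(a)\leqslant\frac M3+L(\sigma a)$. If $[0,\sigma a]\in\A_i$, then $L(a)\leqslant\frac M3+\frac12L(\sigma a)$.
\item[(ii)] $L(a,b)\leqslant\frac M3+L(\sigma a,\sigma b)$. If $b\notin I_i$, then $L(a,b)\leqslant\frac M3$.
\item[(iii)] If $b\in I_i$ and $[\sigma a,\sigma b]$ is a free chord of $\A_i$, then
$$L(a)\leqslant L(a,b)+\tfrac M3+\tfrac12L(\sigma a).$$
\item[(iv)] $L(a)\leqslant pM$, and $M>0$.
\end{description}
\end{lem}

\begin{proof}
Let $b_i(t)$ be the boundary curve of $\Sigma_i$ which covers $\partial D_t$ and meets $H^+$. We first describe the lifts in $\Sigma_i$ of a curve $\gamma\in\Gamma$.

Suppose that only the rooted chords have been blown up. Capping the boundary curves with disks turns $\Sigma_i\to\Omega$ into a branched covering of spheres which is totally ramified over $0$. The side of $\gamma$ away from $D_0$ therefore pulls back to disjoint disks. So exactly one lift separates $b_i(t)$ from $b_i(0)$ if $\gamma$ separates $D_t$ from $D_0$, and none does otherwise. The degree of this lift is at least the degree of $b_i(t)$, which is one more than the number of copies of $[0,t]$ in $\A_i$.

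Now blow up a free chord $[t,t']$. If $\gamma$ misses it, a new lift appears inside the inserted disk, and it separates no two of the curves $b_i(\cdot)$. If $\gamma$ crosses it once, the lift through the crossing is prolonged across the inserted disk, and its degree increases by one. So the above count and lower bound remain valid. In addition, a lift which separates $b_i(t)$ from $b_i(t')$ has degree at least $2$.

Call a lift in $\Sigma_i$ \emph{central} if it separates $b_i(0)$ from $b_i(\sigma\Theta)$ for some star $\Theta$ adjacent to the $i$-th region. Because of the basic chords, it has degree at least $6(m-1)$. So the sum of $\ell(\gamma)/\deg(F|\eta)$ over the central lifts $\eta$ in all sheets is at most
$$2(m-1)\frac{M}{6(m-1)}=\frac M3.$$

Seen from a sheet $\Sigma_j$, the disk $D_a$ lies beyond $b_j(\sigma a)$ if $a\in I_j$. Otherwise it lies beyond $b_j(\sigma\Theta)$ for an adjacent star $\Theta$. This applies to $D_0$ too. Hence a noncentral lift separating $D_a$ from $D_0$ lies in $\Sigma_i$ and separates $b_i(\sigma a)$ from $b_i(0)$.

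Now sum \eqref{EqObs} over the curves counted by $L(a)$, over those counted by $L(a,b)$, and over those counted by $L(a)-L(a,b)$. This gives (i), (ii) and (iii) respectively.

Every cycle of bounded Fatou domains of $P$ contains a critical value. So each $t_U$ reaches some $\sigma(\Theta)$ in at most $p-1$ steps, and (i) gives $L\leqslant pM$. Every curve of $\Gamma$ separates some disk from $D_0$, so $M>0$.
\end{proof}

\begin{lem}\label{LemUnob}
There is a choice of chords for which $F$ has no Thurston obstruction and $\deg F\leqslant(m-1)\log_2p+12m^2$.
\end{lem}

\begin{proof}
Put $j=\lfloor\log_2p\rfloor+3$. For each $\Theta$ and each $a=\sigma^k(\Theta)$ with $1\leqslant k\leqslant j$ and $\sigma a\neq0$, add $[0,\sigma a]$ to the family indexed by the class of $a$. There are no free chords, and
$$\deg F\leqslant m+2(m-1)(6m-7)+(m-1)j\leqslant(m-1)\log_2p+12m^2.$$
If $F$ were obstructed, $j$ applications of Lemma \ref{LemLength}(i), followed by (iv), would give $M\leqslant\frac23M+2^{-j}pM<M$. Here we use $L(0)=0$ when an orbit reaches $0$.
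\end{proof}

\subsection{Uniformization}

\begin{lem}[Cui--Tan \cite{CT}; see also \cite{ZJ}]\label{LemCT}
Let $F$ be an orientation-preserving branched covering of $\CC$ such that the accumulation set $P'_F$ of $P_F$ is finite and nonempty. Assume that $F$ is holomorphic near $P'_F$, that every cycle in $P'_F$ is attracting or superattracting, and that $F$ has no Thurston obstruction. Then there are a rational map $f$, a neighborhood $V$ of $P'_F$, and homeomorphisms $\varphi_0,\varphi_1$, isotopic relative to $P_F\cup V$ and holomorphic on $V$, with $\varphi_0\circ F=f\circ\varphi_1$.
\end{lem}

Apply this to any unobstructed map $F$ of our construction. Lifting the isotopy gives homeomorphisms $\varphi_n$ with $\varphi_n\circ F=f\circ\varphi_{n+1}$. After dropping finitely many of them, we may assume that $\varphi_{n+1}$ is isotopic to $\varphi_n$ relative to $F^{-n}(D)$.

The set $\varphi_0(D)$ lies in attracting basins and contains all critical values of $f$. Therefore $f$ is hyperbolic, and
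$$J(f)=\bigcap_nf^{-n}(\varphi_0(\Omega))=\bigcap_n\varphi_n(F^{-n}(\Omega)).$$

\section{Properties}\label{S4}

We check (i)--(iii) of Theorem \ref{T4} for every map $f$ obtained in this way. Together with Lemma \ref{LemUnob}, this proves Theorems \ref{T4} and \ref{T1}.

\subsection{Exchanging dynamics}

For $x\in J(P)$, let $\omega(x)$ be the common left itinerary of its angles, and write $X_n(x)=X_n(\omega(x))$. The maps $\varphi_n$ and $\varphi_{n+1}$ send a piece of depth $n$ to the same set. Hence the continua $\varphi_n(X_n(x))$ are nested, and
$$J_x=\bigcap_n\varphi_n(X_n(x))$$
is a Julia component. By Lemma \ref{LemCode}, distinct points have distinct itineraries, so $x\mapsto J_x$ is injective. The relation $F(X_{n+1}(x))=X_n(P(x))$ gives (i).

\subsection{Separating and buried Julia components}

Let $x,y,z$ be distinct, and let $u$ and $v$ be angles of $x$ and $z$. For large $n$, the three pieces $X_n(x)$, $X_n(y)$, $X_n(z)$ are disjoint.

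Suppose that $y$ separates $x$ from $z$. Then two angles $s,s'$ of $y$ separate $u$ from $v$. By Lemma \ref{LemCurve}, $X_n(y)$ contains a Jordan curve crossing $E$ exactly at $e(s)$ and $e(s')$, and this curve separates $e(u)$ from $e(v)$. Thus $\varphi_n(X_n(y))$ separates $J_x$ from $J_z$ for all large $n$. So does $J_y$, since a path avoiding $J_y$ would avoid $\varphi_n(X_n(y))$ for large $n$.

Suppose that $y$ does not separate $x$ from $z$. Then an arc from $u$ to $v$ contains no angle of $y$. The corresponding arc from $e(u)$ to $e(v)$ misses $E(\omega(y))$, and hence misses $X_n(y)$ for large $n$. It joins $X_n(x)$ to $X_n(z)$. Applying $\varphi_n$ shows that $J_y$ does not separate $J_x$ from $J_z$. This proves (ii).

Finally, let $x$ be outside the exceptions in (iii), and suppose that $J_x$ is not buried. After iterating, $J_x$ meets the boundary of a Fatou domain containing some $\varphi_0(t)$ with $t\in T$. The landing point of the ray of angle $t$ differs from $x$. As $x$ is not on the boundary of a bounded Fatou domain, the regulated arc between these two points has an interior point $y\in J(P)$. The first argument above shows that $J_y$ separates $J_x$ from $\varphi_0(t)$, a contradiction. This proves (iii).

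\section{The least degree in the quadratic case}\label{S5}

We prove Theorem \ref{T5}. Throughout, $p$ is large and the angle $\theta$ of $P$ is $p$-typical.

\subsection{The lower bound}

Let $\alpha$ be the fixed point which separates $0$ from $c$, and put $c_n=P^n(0)$. A \textbf{sector} is a component $S$ of $\KK(P)-\{y\}$, where its root $y$ is an iterated preimage of $\alpha$. It corresponds to an open arc of angles $A(S)$. If $c\notin S$, then $P^{-1}(S)$ consists of two sectors, each mapped homeomorphically, whose arcs are half as long.

Let $S_0$ be the sector at $\alpha$ containing $0$. It does not contain $c$. Its arc contains the angle $0$ and has length in $(\frac12,1)$. By (T1), $\theta$ is not an angle of $\alpha$. Being periodic or irrational, it is not an angle of an iterated preimage of $\alpha$ either. So $c_n\in S$ if and only if $\theta_n\in A(S)$.

Let $S_0\supset S_1\supset\cdots$ be the successive pullbacks whose arcs contain the angle $0$. The root of $S_1$ is $-\alpha$, and $2^{-k-1}<|A(S_k)|<2^{-k}$. Call $n\in\{2,\dots,p\}$ \textbf{good} if
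$$\theta_n\in A(S_{r+1})\quad\text{and}\quad\|\theta_{n-i}-\theta\|\geqslant2^{-r-i}\ \text{ for }1\leqslant i\leqslant n-2.$$

\begin{lem}\label{LemGood}
There are at least $2^{-r-3}p$ good integers.
\end{lem}

\begin{proof}
By (T1), at least $2^{-r-2}p-p^{2/3}$ integers satisfy the first condition. Suppose that one of them violates the second for some $i$. Then $\|\theta_{i+1}\|<2^{1-r}$, so $i\geqslant6$ by (T3). Also $i\leqslant4\log_2p$ by (T2). For each such $i$, (T1) allows at most $2^{1-r-i}p+p^{2/3}$ violations. In total we lose at most $2^{-r-4}p+4p^{2/3}\log_2p$ integers.
\end{proof}

For good $n$, we can pull $S_r$ back homeomorphically along $c_1,\dots,c_n$. We obtain sectors $S^n_j\ni c_j$ for $1\leqslant j\leqslant n+r$, each mapped homeomorphically onto the next, with
$$S^n_n=S_r,\qquad S^n_{n+r}=S_0,\qquad|A(S^n_{n-i})|<2^{-r-i}.$$
Let $y^n_j$ be the root of $S^n_j$, and let $z^n_j\in S^n_j$ correspond to $-\alpha\in S_0$. Since $c_{n+r}\in S_1$, the point $z^n_j$ separates $y^n_j$ from $c_j$.

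For $j<n+r$, the sector $S^n_j$ contains none of $0,\alpha,-\alpha$. It follows that all the points $y^n_j,z^n_j$ lie in $\HH_P$, that $[y^n_1,z^n_1]\subset[\alpha,c]$, and that $S^n_j$ misses $[\alpha,-\alpha]$ for $j<n+r$.

The arcs $[y^n_1,z^n_1]$ have disjoint interiors. Indeed, if $n<n'$, then $P^{n+r-1}$ maps the first arc onto $[\alpha,-\alpha]$, and maps the interior of the second into $S^{n'}_{n+r}$.

\begin{proof}[Proof of Theorem \ref{T5}(i)]
Let $f$ realize $\HH_P$ and have degree $d$. We may assume $d\leqslant\log_2p\leqslant2^r$. Let $\mu(x,y)$ be the modulus of the annulus between $J_x$ and $J_y$. By Gr\"otzsch's inequality, $\mu$ is superadditive along arcs of $\HH_P$. Both $J_\alpha$ and $J_{-\alpha}$ separate the sphere, so $\mu_0=\mu(\alpha,-\alpha)$ is positive and finite.

Let $W^n_j$ be the component of $\CC-J_{y^n_j}$ containing $J_{z^n_j}$. \emph{Sectors with disjoint arcs give disjoint domains.} To see this, denote their data by $y,z,W$ and $y',z',W'$. If $y=y'$, then $J_y$ separates $J_z$ from $J_{z'}$. Otherwise $J_{y'}$ misses $W$, and $J_y$ misses $W'$. The connected set $W'\cup J_{y'}$ then lies in a component of $\CC-J_y$ other than $W$.

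Call a good integer $n$ \emph{clean} if $W^n_{n-i}$ contains no critical point of $f$ for $r+8<i\leqslant4\log_2p$. Fix a critical point and such an $i$. As $n$ varies, the domains $W^n_{n-i}$ containing this point have pairwise intersecting arcs. The corresponding angles $\theta_{n-i}$ therefore lie in one arc of length $2^{2-r-i}$. By (T1), the number of good integers which are not clean is at most
$$2d\,\big(2^{2-r-(r+8)}p+4p^{2/3}\log_2p\big)\leqslant(1+o(1))\,2^{-r-5}p.$$
So at least $2^{-r-4}p$ integers are clean.

Let $n$ be clean, and let $\nu_j$ be the number of critical points in $W^n_j$, with multiplicity. Lemma \ref{LemMod} gives
$$\mu(y^n_j,z^n_j)\geqslant\frac{\mu(y^n_{j+1},z^n_{j+1})}{\min(d,1+\nu_j)}\qquad(1\leqslant j<n+r).$$
For $n-j>4\log_2p$, the arcs $A(S^n_j)$ are pairwise disjoint by (T2). Hence the product of $1+\nu_j$ over these $j$ is at most $2^{2d-2}$. For $r+8<n-j\leqslant4\log_2p$, we have $\nu_j=0$. At most $2r+8$ values of $j$ remain. Therefore
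$$\mu(y^n_1,z^n_1)\geqslant4^{-d}d^{-2r-8}\mu_0.$$

Let $z$ be the point $z^n_1$ closest to $c$ along $[\alpha,c]$, and let $z'$ be its preimage in $[\alpha,0]\subset[\alpha,-\alpha]$. By superadditivity and Lemma \ref{LemMod},
$$\mu_0\geqslant\mu(\alpha,z')\geqslant\frac{\mu(\alpha,z)}d\geqslant2^{-r-4}p\cdot4^{-d}d^{-2r-9}\mu_0.$$
Since $d\leqslant2^r$, this gives $2d\geqslant\log_2p-2r^2-10r-4$.
\end{proof}

\subsection{The upper bound}

Blowing up a rooted chord spends one of the two new critical points at the root. A free chord can use both. The difficulty is to secure the hypothesis of Lemma \ref{LemLength}.

Let $P$ satisfy the assumptions of Theorem \ref{T5}(ii). Here $\Theta=\{\frac\theta2,\frac{\theta+1}2\}$ and $M=L(\theta_1)$, and there are $10$ basic chords. For $1\leqslant a\leqslant5r$, add $[0,\theta_{a+1}]$ to the family indexed by the class of $\theta_a$.

The closed arcs of length $2^{-r-1}$ centered at the points of $\sigma^{-r}(\Theta)$ tile the circle. There are at least $2\log_2p$ of them. So one of them, $B$, avoids
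$$\{0,\tfrac12\}\cup\Theta\cup\{\theta_1,\dots,\theta_{5r}\}\cup\sigma^{-1}(Z(P)).$$
It lies in a single class $I_i$.

Put $k=\lceil\frac12\log_2p\rceil$. By (T1), each open half of $B$ contains at least $k$ angles $\theta_a$ with $a\leqslant N_0$. Form $k$ nested pairs $(\theta_a,\theta_b)$, with one angle in each half and all $2k$ angles distinct. Add the free chords $[\theta_{a+1},\theta_{b+1}]$ to $\A_i$. They cross neither each other nor the rooted chords of $\A_i$, whose ends lie outside $\sigma(B)$. The resulting map $F$ has degree $12+5r+k$.

\begin{lem}\label{LemPos}
If $\Gamma$ is an irreducible obstruction for this map, then it satisfies the hypothesis of Lemma \ref{LemLength}.
\end{lem}

\begin{proof}
Let $\gamma\in\Gamma$. For some $N$, a component of $F^{-N}(\gamma)$ is homotopic to $\gamma$ in $\Omega$. Lifting this homotopy repeatedly gives representatives of $\gamma$ in arbitrarily deep pieces, which follow one periodic sequence of sheets $\omega$. Each representative separates two points of $T$, so it meets $E$. Thus $\gamma$ has a representative in $X_n(\omega)$ for every $n$. The rays with angles in $\pi(E(\omega))$ land at one point $x$, and $x$ is periodic.

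Suppose that $x$ has at least four rays. Their angles lie in $Z(P)$, hence outside $\sigma(B)$. Let $I\subset\sigma(B)$ be the smallest arc containing the ends of the free chords. Since $\pi(I)=I$, the arc $I$ misses $E(\omega)$. So $\gamma$ has a representative avoiding $I\cup D$. The free chords lie in the part of $H^-$ between $I$ and the outermost one, which meets only disks centered on $I$. We can therefore push $\gamma$ off all of them.

Suppose that $x$ has at most three rays. We claim that at most three components of $E-E(\omega)$ meet $T$. The two itineraries of each $\theta_a$ differ, so by Lemma \ref{LemPi} the set $E(\omega)$ meets its fiber on at most one side of $\theta_a$. This proves the claim unless $0$ is an angle of $x$. In that case it is the only angle of $x$, and at most two components meet $T$.

Hence $\gamma$ has a representative avoiding $D$ and at most three disjoint arcs of $E$ which together contain $T$. The complement of this set has at most three boundary components, so $\gamma$ is parallel to one of them. It is therefore homotopic to a round circle in $\Omega$ orthogonal to $E$. Such a circle meets each chord at most once.
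\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}(ii)]
Suppose that $F$ is obstructed, and apply Lemma \ref{LemLength}. The map $\sigma^r$ sends the two angles of a pair $(\theta_a,\theta_b)$ to different classes. So (ii) gives $L(\theta_a,\theta_b)\leqslant(r+1)M/3$. By (iii), each of the $2k$ paired indices satisfies
$$L(\theta_a)\leqslant rM+\tfrac12L(\theta_{a+1}).$$
Using (i) for the other indices up to $N_0$, and then (iv), we obtain
$$L(\theta_{5r+1})\leqslant N_0rM+4^{-k}pM\leqslant(N_0r+1)M.$$
The rooted chords now give
$$M=L(\theta_1)\leqslant\tfrac23M+2^{-5r}(N_0r+1)M<M$$
for large $p$, a contradiction. So $F$ is unobstructed. By Lemma \ref{LemCT} and Section \ref{S4}, a rational map of degree $12+5r+k$ realizes $\HH_P$.
\end{proof}

\section{Appendix}\label{S6}

\subsection{A modulus inequality}

For disjoint continua $K,K'$, let $\modulus(K,K')$ be the modulus of the annulus between them.

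\begin{lem}\label{LemMod}
Let $f$ be a rational map of degree $d$, and let $K,K'$ be Julia components with $f(K)\neq f(K')$. Let $\nu$ be the number of critical points, with multiplicity, in the component $W$ of $\CC-K$ containing $K'$. Then
$$\modulus(K,K')\geqslant\frac{\modulus(f(K),f(K'))}{\min(d,1+\nu)}.$$
\end{lem}

\begin{proof}
View the annulus between $f(K)$ and $f(K')$ as a flat cylinder of circumference $1$, foliated by circles $\gamma_s$. For all but finitely many $s$, the set $f^{-1}(\gamma_s)$ is a finite union of disjoint Jordan curves. It separates $K$ from $K'$, so one of these curves, $\eta_s$, does too. Let $e\leqslant d$ be its degree.

Replace $f$, on the side of $\eta_s$ containing $K$, by a map of disks modeled on $z^e$. We get a branched covering of the sphere of degree at least $e$, which has at least $2e-2$ critical points. So the other side of $\eta_s$ contains at least $e-1$ critical points of $f$. That side lies in $W$, hence $e\leqslant1+\nu$.

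Take a conformal metric on the annulus between $K$ and $K'$ for which every essential curve has length at least $1$. On the preimage of the cylinder, write it as $u$ times the pulled-back flat metric. The Cauchy--Schwarz inequality gives $\int_{\eta_s}u^2\geqslant1/e$. Integrating in $s$ bounds the area from below by the right-hand side of the lemma. The infimum of these areas is $\modulus(K,K')$.
\end{proof}

\subsection{Typical angles}

\begin{lem}\label{LemTyp}
As $p\to\infty$, the Lebesgue measure of the $p$-typical angles tends to $1$. So does the proportion of $P\in\mathcal P_p$ which have a $p$-typical angle and satisfy $\#Z(P)\leqslant2\sqrt{\log_2p}$.
\end{lem}

\begin{proof}
There are $(1+o(1))2^{p-1}$ polynomials in $\mathcal P_p$, and their angles are distinct fixed points of $\sigma^p$. So it suffices to take $\theta$ uniformly distributed, either on the circle or on these $2^p-1$ fixed points. Its binary digits are then independent, or, up to a negligible error, form the periodic repetition of $p$ independent digits.

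For (T1), put $b=\lceil\frac12\log_2N\rceil$, and consider the at most $4N$ arcs with endpoints in $2^{-b}\mathbb Z$. The number of visits to such an arc $A$ has mean $N|A|$. It depends on at most $N+b$ digits, and changes by at most $b$ when one digit changes. By McDiarmid's inequality \cite{McD}, it deviates by more than $N^{3/5}$ with probability at most
$$2\exp\Big(-\frac{2N^{6/5}}{(N+b)b^2}\Big).$$
Approximating an arbitrary arc from inside and outside adds an error of at most $2\sqrt N$. So (T1) holds with probability tending to $1$.

The difference $\theta_i-\theta_j$ is uniformly distributed on the circle or on a subgroup of order at least $2^{p/2}$. So (T2) fails with probability at most $p^2(2p^{-4}+2^{-p/2})$. Similarly, (T3) fails with probability $O(2^{-r})$.

Suppose now that $P\in\mathcal P_p$ has a cycle of period $n$ with $q\geqslant4$ rays at each point. These rays have period $nq$. The angle $\theta$ lies in the closed arc of a subwake, with denominator $q$, of a hyperbolic component of period $n$ \cite{Mil}. There are at most $q2^n$ such arcs. By the formula for the width of subwakes \cite{Sch}, each has length at most
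$$\frac{(2^n-1)^2}{2^{nq}-1}\leqslant2^{-n(q-2)}.$$
The $n$ points of the cycle have $q$ branches in $\HH_P$, which has at most $p$ endpoints. So $n(q-2)\leqslant p-2$, and at most $p^32^{p/2}$ arcs occur in all.

Put $R=\lfloor\frac12\log_2\log_2p\rfloor$. The probability that $\theta$ lies in one of these arcs with $nq>R$ is at most
$$\sum_{q\geqslant4,\ nq>R}q\,2^{-n(q-3)}+O(p^32^{-p/2}).$$
This tends to $0$, because the full series converges. Outside this event, every angle of $Z(P)$ has period at most $R$, so $\#Z(P)\leqslant2^{R+1}\leqslant2\sqrt{\log_2p}$.
\end{proof}

\end{document}
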